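\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\WP}{\mathbb{WP}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\tG}{\widetilde G}
\newcommand{\tH}{\widetilde H}
\newcommand{\tL}{\widetilde\Lambda}
\newcommand{\XFM}{\Xi_{\mathrm{FM}}}
\newcommand{\Xs}{\Xi_{\mathrm{split}}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}
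\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}

\title{Exceptional Groups and Gorenstein del Pezzo Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

Fix $r$ with $4\le r\le 8$. Let $G=\mathbf E_r$ be the simply connected complex group of type $E_r$, where $E_5=D_5$ and $E_4=A_4$, and let $\tG=\widetilde{\mathbf E}_r$ be its conformal form. Friedman and Morgan \cite[Theorem 3.1]{FM} attached a rigid $\tG$-bundle $\XFM$ to each del Pezzo surface of degree $d=9-r$ with at worst rational double points. They built it on the minimal resolution, by lifting the universal torsor to a Borel subgroup. They asked whether it has a counterpart on Reid's non-normal del Pezzo surfaces and on weighted cones over elliptic curves.

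In this paper we remove the hypothesis on the singularities. By a \textsl{del Pezzo surface} we mean any reduced connected projective Gorenstein surface $X$ over $\CC$ with $K_X^{-1}$ ample. It may be non-normal or reducible. For $r=6$, for instance, $X$ is an arbitrary reduced cubic surface, and may contain infinitely many lines. We call a $\tG$-bundle $\Xi$ with determinant $K_X^{-1}$ \textsl{tautological} if its Atiyah class induces isomorphisms
$$H^i(X;\ad^*\Xi)\longrightarrow H^{i+1}(X;\Omega^1_X)\qquad\text{for all }i\in\mathbb Z.$$
This is a nonabelian version of the definition of a universal torsor \cite{CTS}, and it mentions neither a resolution nor a Borel subgroup.

Our main result, Theorem~\ref{main}, is that \emph{every del Pezzo surface of degree at most $5$ carries a tautological bundle}. Such a bundle is $\XFM$ when $X$ has at worst rational double points, and in general it is a limit of the bundles $\XFM$ along every smoothing of $X$. It is rigid exactly when $X$ is not a cone, and it is unique if $X$ is irreducible and not a cone. Section 5 shows that these restrictions are needed: rigidity cannot be had on elliptic cones, uniqueness fails for a reducible cubic, and existence fails for the elliptic cones of degree $6$.

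The bundle comes from the parabolic construction of \cite{FMII,FMIII}, carried out on all the curves of an anticanonical pencil at once. A construction of this kind was also asked for in \cite{FM}. Its advantage is that the Levi bundle can be written down on every curve that occurs, while a torsor under a unipotent group extends across any subset of codimension three. So we need to study only those curves and surfaces which appear in codimension at most two.

The closest earlier work is that of Derenthal and Hoffmann \cite{DH}, who extend $\XFM$ to families over a discrete valuation ring with any residue characteristic. Chen and Leung \cite{CL} treat other surfaces with rational double points, and Donagi and Wijnholt \cite{DW} treat families of type $A$. These papers concern surfaces with rational double points, and we know of no earlier construction on non-normal del Pezzo surfaces or on cones. For the classification of the surfaces we rely on \cite{HW} and \cite{Reid}.

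The following questions are not settled here.
\begin{enumerate}
\item Does every del Pezzo surface of degree $6$ other than a cone carry a tautological bundle?
\item What are all the tautological bundles on a cone or on a reducible surface?
\item What remains true in positive characteristic?
\end{enumerate}

\section{Some results on del Pezzo surfaces}

We keep the notation of \cite{FM}. The lattice $\tL$ has basis $h,e_1,\dots,e_r$, we put $\kappa=3h-\sum e_i$ and $\Lambda=\kappa^\perp$, and $W$ is the Weyl group. The intersection form identifies $\tL$ with both the characters and the cocharacters of the Cartan subgroup $\tH$ of $\tG$. The element $\kappa$ gives the central $\CC^*$ and the character $\det$. We put $H=\tH\cap G$. Fibers of families are geometric fibers, and we use results over $\CC$ freely over other algebraically closed fields of characteristic zero.

Let $X$ be a del Pezzo surface of degree $d\le5$, let $\cO_X(1)=K_X^{-1}$, and let $A=\bigoplus_nH^0(\cO_X(n))$. By \cite{HW} and \cite[Corollary 4.10]{Reid}, $H^1(\cO_X(n))=0$ for all $n$, and $X$ has the usual equations. For $d=1,2,3,4$ it is a sextic in $\PP(1,1,2,3)$, a quartic in $\PP(1,1,1,2)$, a cubic, or an intersection of two quadrics. For $d=5$ it is defined in $\PP^5$ by the Pfaffians of a skew $5\times5$ matrix of linear forms \cite{BE}. We call $X$ a \textsl{cone} if $A=A'[z]$ is a polynomial ring over a graded subring, with $z$ of degree one.

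We use two facts from the classification. A normal $X$ has at worst rational double points or is a cone over a smooth elliptic curve \cite{HW}. If $X$ is irreducible, non-normal and not a cone, then its general anticanonical curve is irreducible and nodal \cite[1.3--1.5]{Reid}.

Throughout, $\Omega_X$ is the sheaf of K\"ahler differentials. The first lemma is a variant of a theorem of Wahl \cite{Wahl}.

\begin{lemma}\label{cone}
$H^2(X;\Omega_X)\ne0$ if and only if $X$ is a cone.
\end{lemma}
\begin{proof}
The dual space is $\Hom(\Omega_X,\cO_X(-1))$. Since $H^0(\cO_X(-1))$ and $H^1(\cO_X(-1))$ vanish, the Euler sequence identifies it with the space of derivations $\delta$ of $A$ of degree $-1$. A cone has the derivation $\partial/\partial z$. Conversely, $\delta$ is locally nilpotent, so $A=(\ker\delta)[z]$ as soon as $\delta z=1$ for some $z\in A_1$.

It remains to see that $\delta(A_1)=0$ forces $\delta=0$. For $d\ge2$ this holds because $A$ is reduced and finite over a polynomial ring generated by elements of $A_1$. For $d=1$, write the equation as $y^2=x^3+fx+g$ with $f,g$ binary forms. The relation $2y\,\delta y=(3x^2+f)\,\delta x$ has degree $5$, so it holds in the polynomial ring. Hence $\delta x=\delta y=0$.
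\end{proof}

\begin{lemma}\label{flat}
In a flat family of del Pezzo surfaces of degree at most $5$, the sheaf of relative differentials is flat over the base. In particular $\chi(X;\Omega_X)=-(r+1)$.
\end{lemma}
\begin{proof}
Locally a fiber is defined in a smooth variety by a Gorenstein ideal $I$ of height at most $3$. By \cite{Herzog}, $I/I^2$ is a maximal Cohen--Macaulay module. As the fiber is reduced, the conormal map is injective on it. The local criterion for flatness now applies to the relative conormal sequence. The equations above show that $X$ is smoothable, which gives the last statement.
\end{proof}

Let $\cE$ be the open subset of the vector space of equations (of matrices, if $d=5$) which define del Pezzo surfaces. Every family of such surfaces is locally pulled back from $\cE$. Fix two coordinates $u,v$ of weight one. Consider the equations for which $u=v=0$ cuts out $d$ distinct reduced points, together with an ordering $p_1,\dots,p_d$ of these points. Let $M$ be a connected component of the resulting variety. It is finite and \'etale over an open subset of $\cE$. By Bertini's theorem, every del Pezzo surface of degree $d$ occurs in the family $\cX\to M$.

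The $p_i$ are sections through smooth points of the fibers. Blowing them up gives a flat family of curves
$$\cY\longrightarrow S=M\times\PP^1,$$
whose fibers $D$ are the members of the pencil spanned by $u$ and $v$. Each $D$ is connected and has trivial dualizing sheaf. It is reduced, because each of its components contains some $p_i$. Both $\cX$ and $\cY$ are normal and Cohen--Macaulay.

For $D$ irreducible, we call the pair $(X,D)$ \textsl{general} if $X$ is smooth and the restriction map $\Lambda\to\Pic^0D$ is a generic point of $\Hom(\Lambda,\Pic^0D)$.

\begin{lemma}\label{codim}
\begin{enumerate}
\item[\rm(i)] Outside a subset of $M$ of codimension $\ge2$, the surface $X$ is smooth or has a single node, and $\cX$ is smooth. Outside a subset of codimension $\ge3$, $X$ has at worst rational double points.
\item[\rm(ii)] Outside a subset of $S$ of codimension $\ge2$, the curve $D$ is smooth or irreducible and nodal. Outside a subset of codimension $\ge3$, it is smooth, a cycle of rational curves, or irreducible and cuspidal.
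\item[\rm(iii)] The pair $(X,D)$ is general at the generic points of $S$, of each $M\times\{t\}$, and of the cuspidal locus.
\item[\rm(iv)] The monodromy group of the smooth fibers of $\cX\to M$ is $W$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) We may work over $\cE$. If $d=5$, discard the matrices which vanish at some point of $\PP^5$; they have codimension $5$. The total space is then smooth. Let $\Sigma$ be the set of pairs consisting of an equation and a singular point $y$ of the surface. Coordinate changes act transitively on the possible $y$. For fixed $y$ the equations form an irreducible set, given by linear conditions if $d\le3$ and by a rank condition on the first derivatives if $d=4,5$. So $\Sigma$ is irreducible. Surfaces with a single node exist, so they give a dense open subset of $\Sigma$, and $\dim\Sigma=\dim\cE-1$. This proves the first statement. The positive-dimensional fibers of $\Sigma\to\cE$ lie in a proper closed subset of $\Sigma$, so the non-normal surfaces have codimension at least $3$.

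Cones over smooth elliptic curves have one modulus and an automorphism group of dimension $d+1$. Smooth surfaces have $10-2d$ moduli and finite automorphism groups. So these cones have codimension $10-d$.

(ii) The family $\cY\to S$ is versal, since a deformation of $D$ extends to one of $\cO_D(1)$, then of the equations of $D$, and then of the remaining data. The stack of curves of genus one has dimension zero. Hence the fibers isomorphic to a given singular curve $D$ have codimension $\dim\Aut D$. By \cite[\S3.1]{Smyth}, such a $D$ is either a cycle of $n\ge1$ rational curves, or the unique curve made of $n\ge1$ rational branches through an elliptic $n$-fold point (a cusp if $n=1$). The dimension of $\Aut D$ is $n$ in the first case and $n+1$ in the second.

(iii) For fixed $t$, the equations which restrict to given equations of $D$ form an affine space. Embed $D$ as a plane cubic and blow up $r$ points of it, chosen so that the normal bundle becomes $\cO_D(1)$. This shows that the affine space contains smooth surfaces realizing every element of $\Hom(\Lambda,\Pic^0D)$ which kills no root.

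(iv) The monodromy group over $\cE$ is classically $W$. Loops around the divisor of nodal surfaces lift to loops in $M$, and they give all the reflections.
\end{proof}

\section{Tautological bundles and the Atiyah class}

Let $\Xi$ be a $\tG$-bundle on $X$. The invariant K\"ahler differentials on its total space form a sheaf $\Omega(\Xi)$ on $X$, with a locally split exact sequence
$$0\to\Omega_X\to\Omega(\Xi)\to\ad^*\Xi\to0.$$
The extension class is the Atiyah class. We identify $\ad^*\Xi$ with $\ad\Xi$ by the trace form of a faithful representation.

\begin{definition}
The bundle $\Xi$ is \textsl{tautological} if $\det\Xi\cong K_X^{-1}$ and $H^i(X;\Omega(\Xi))=0$ for all $i$.
\end{definition}

\begin{lemma}\label{formal}
Let $\Xi$ be tautological.
\begin{enumerate}
\item[\rm(i)] $H^2(X;\ad\Xi)=0$, and $H^1(X;\ad\Xi)=0$ if and only if $X$ is not a cone.
\item[\rm(ii)] If $X$ is not a cone, then $h^0(D;\ad\Xi|D)=r+1$ for every anticanonical divisor $D$.
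\item[\rm(iii)] $\Xi$ extends over any deformation of $X$, \'etale locally on the base. Every extension is tautological on the nearby fibers.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $H^i(\ad\Xi)\cong H^{i+1}(\Omega_X)$, so (i) follows from Lemma~\ref{cone}. Also $\chi(\ad\Xi)=r+1$. If $H^1(\ad\Xi)=H^2(\ad\Xi)=0$, then by duality $\ad\Xi(-D)$ has no $H^0$ or $H^1$. Thus $H^0(X;\ad\Xi)\cong H^0(D;\ad\Xi|D)$, which gives (ii). Finally, $\Xi$ is unobstructed by (i). The vanishing of cohomology is an open condition by Lemma~\ref{flat}, and the condition on the determinant is open since $H^1(\cO_X)=0$.
\end{proof}

For $X$ smooth, $\XFM$ is the bundle $\Xs$ induced from the $\tH$-bundle which assigns to $\lambda\in\tL\cong\Pic X$ the line bundle $L_\lambda$ of class $\lambda$. Its automorphism group is $\tH$. If $(X,D)$ is general, the automorphism group of $\Xs|D$ is also $\tH$.

\begin{lemma}\label{smooth}
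If $X$ is smooth, then $\Xs$ is the only tautological bundle on $X$.
\end{lemma}
\begin{proof}
For a root $\alpha$, the bundle $L_\alpha$ has no cohomology. On the Cartan part of $\ad^*\Xs$, the Atiyah class induces the isomorphism $c_1\colon\tL\otimes\CC\to H^1(\Omega_X)$. So $\Xs$ is tautological.

Conversely, let $\Xi$ be tautological and let $s$ be a nilpotent section of $\ad\Xi$. On a line in $X$, the faithful representation gives a bundle $\bigoplus_a\cO(a)^{n_a}$. The image of $s$ in $H^1(\Omega_X)$ has degree $\sum_aa\tr(s_a)$ on this line, where the $s_a$ are the diagonal blocks of $s$. They are nilpotent, so the degree is zero. The lines span $H_2(X)$, and hence $s=0$.

It follows that $\Aut^0\Xi$ is a torus of dimension $r+1$. So $\Xi$ reduces to an $\tH$-bundle, given by a homomorphism $\phi\colon\tL\to\Pic X$. The definition forces $\phi$ to be injective and $L_{\pm\phi(\alpha)}$ to have no cohomology for each root $\alpha$. By Riemann--Roch, $\phi(\alpha)$ is a root. Thus $\phi$ is an isomorphism of root systems on $\Lambda$. As $\phi(\kappa)=-K_X$, it is an isometry, and $\Xi\cong\Xs$.
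\end{proof}

\begin{lemma}\label{node}
Suppose that $X$ has a single node.
\begin{enumerate}
\item[\rm(i)] $\XFM$ is tautological.
\item[\rm(ii)] Consider a smoothing of $X$ with regular total space over a strictly henselian discrete valuation ring $R$. Then $\XFM$ extends to a bundle with an action of
$$J=\operatorname{Res}_{R'/R}\Gm\times\Gm^{r-1},$$
where $R'$ is obtained by adjoining the square root of a uniformizer. On the generic fiber this bundle is $\Xs$, and $J$ is its automorphism group.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose the marking so that the $-2$-curve $C$ has class $e_1-e_2$. By \cite[Remark 3.9 and \S5]{FM}, $\XFM$ reduces to the Levi subgroup $GL_2\times(\CC^*)^{r-1}$. It is given by the line bundles of classes $h,e_3,\dots,e_r$ and a rank two bundle $V$, whose pullback to the resolution is the nonsplit extension of $L_{e_2}$ by $L_{e_1}$. The composition $V\to L_{e_2}\to L_{e_1}\to V$ is an endomorphism $\nu$ of square zero which vanishes only at the node. Its leading term along $C$ is $\cO_C^2\to\cO_C(1)\to\cO_C(2)^2$, whose entries span $H^0(\cO_C(2))$. So in a local frame
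$$\nu=\begin{pmatrix}x&-z\\ y&-x\end{pmatrix},$$
where $x,y,z$ generate the maximal ideal of the node and $x^2=yz$.

(i) By \cite[Lemmas 3.5 and 3.6]{FM}, $\ad\XFM$ has $r+1$ independent sections and no higher cohomology. By Lemmas~\ref{cone} and~\ref{flat}, $\Omega(\XFM)$ has zero Euler characteristic and no $H^2$. It remains to show that any section $\sigma$ of it vanishes. The image of $\sigma$ in $H^0(\ad^*\XFM)$ has the form $\lambda+c\tr(\nu\,\cdot\,)$, with $\lambda\in C^\perp\otimes\CC$ and $c\in\CC$.

A local frame of $V$ gives a local lift of $\tr(\nu\,\cdot\,)$ to $\Omega(\XFM)$. A change of frame by $g$ changes the lift by $\pm\tr(\nu\,dg\,g^{-1})$. This is zero for two frames of the form $(w,\nu w)$, so these frames define a lift $\omega$ over $X_{\rm reg}$. Hence $\lambda$ also lifts over $X_{\rm reg}$, and so it has degree zero on all complete curves in $X_{\rm reg}$. Their classes span $C^\perp\otimes\CC$, so $\lambda=0$. One-forms on $X_{\rm reg}$ extend to the resolution and therefore vanish. Thus $\sigma=c\,\omega$ over $X_{\rm reg}$.

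Near the node, take $g=\left(\begin{smallmatrix}1&x\\0&y\end{smallmatrix}\right)$ and write $x=ab$, $y=a^2$, $z=b^2$. Up to sign, $\omega$ differs from a regular lift by
$$\tr(\nu\,dg\,g^{-1})=dx-x\,dy/y=a\,db-b\,da.$$
This is not a K\"ahler form, since those of the same weight are spanned by the closed forms $dx,dy,dz$. So $c=0$. As $\Omega_X$ is torsion free, $\sigma=0$.

(ii) Since $\End V$ has no higher cohomology, $V$ extends over $R$, and $\nu$ extends to a traceless endomorphism with $\nu^2=t\in R$. The line bundles extend as well. At the node the total space has equation $x^2-yz=t$, so $t$ is a uniformizer. We take $R'=R[\nu]$. The generic fiber is $\Xs$ by (i) and Lemmas~\ref{formal} and~\ref{smooth}.
\end{proof}

These two cases control all the others.

\begin{proposition}\label{criterion}
Let $M'\to M$ be \'etale and let $\Xi$ be a $\tG$-bundle on $\cX\times_MM'$. Suppose that $\Xi$ restricts to $\XFM$ on the fibers over all points of codimension at most one, and that $H^2(\ad\Xi)=0$ on all fibers with at worst rational double points. Then $\Xi$ is tautological on every fiber.
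\end{proposition}
\begin{proof}
The line bundle $\det\Xi\otimes K_{\cX/M}$ is trivial on the generic fiber, and the fibers over points of codimension one are integral. So it is pulled back from $M'$.

By Lemma~\ref{flat}, the cohomology of $\Omega(\Xi)$ on the fibers is computed, locally on $M'$, by a complex of vector bundles in degrees $0,1,2$. By the acyclicity lemma, a complex of vector bundles in degrees $0,\dots,n$ on a smooth variety is exact if it is exact outside a subset of codimension greater than $n$. Our complex is exact in codimension one by Lemmas~\ref{codim}, \ref{smooth} and~\ref{node}. Over the surfaces with at worst rational double points we have $H^2(\Omega(\Xi))=0$. There the complex can be taken in degrees $0,1$, so it is exact. The remaining surfaces have codimension at least $3$, so it is exact everywhere.
\end{proof}

\section{The parabolic construction on curves of genus one}

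Let $L\subseteq\tG$ be the Levi subgroup obtained by deleting the simple root $e_3-e_4$. It has representations of dimensions $6-d$, $2$ and $3$, with weights
$$\{e_4,\dots,e_r\},\qquad\{h,\ 2h-e_1-e_2-e_3\},\qquad\{h-e_1,\ h-e_2,\ h-e_3\}.$$
These weights generate $\tL$ with a single relation. So an $L$-bundle is a triple $(V_1,V_2,V_3)$ of vector bundles of these ranks with an isomorphism $\det V_2\cong\det V_3$. Its determinant is $\det V_2\otimes\det V_1^{-1}$. The center of $L$ is the product of the center of $\tG$ and the group $\CC^*$ which scales $V_1$. Let $\fg_j\subseteq\fg=\operatorname{Lie}G$ be the subspace of weight $j$ for this $\CC^*$. Let $P=LU$ be the parabolic subgroup with $\fu=\bigoplus_{j>0}\fg_j$, and put $\fp_0=\fp\cap\fg$.

In this section $D$ is a fiber of $\cY\to S$, and $N=\cO_D(\sum p_i)$. Put
$$q_i=p_{\min(i,d)},\qquad Z=2q_1+q_2+q_3+q_4.$$
Given line bundles $F,F'$ on $D$ with $\Hom(F,F')=0$, there is a universal extension
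$$0\to F'\otimes\Ext^1(F,F')^*\to V\to F\to0.$$
Let $V_1,V_2,V_3$ be the universal extensions for the following pairs $(F,F')$:
$$(N^{-1}(Z),\ \cO),\qquad(\cO(q_1+q_2+q_3),\ \cO(q_1+q_4)),\qquad(\cO(q_2+q_3+q_4),\ \cO(q_1)).$$
In each case $F^{-1}\otimes F'$ is a subsheaf of some $\cO_D(p_i)$ which does not contain the constants. Since $h^0(\cO_D(p_i))=1$, we do have $\Hom(F,F')=0$. The ranks are $6-d,2,3$, and $\det V_2\cong\det V_3\cong\cO(Z)$. This gives an $L$-bundle $\eta$ with determinant $N$.

The construction works over all of $\cY$. There $\det V_2$ and $\det V_3$ differ by a line bundle from $S$, and twisting both $V_2$ and $V_3$ by this line bundle makes them agree. So $\eta$ is the restriction of an $L$-bundle on $\cY$, which we also call $\eta$.

\begin{lemma}\label{simple}
The bundles $V_i$ are simple. Hence $\Aut\eta$ is the center of $L$.
\end{lemma}
\begin{proof}
Put $E=\Ext^1(F,F')^*$. The coboundary map $\Hom(F',F)\to E\otimes H^1(\cO_D)$ is an isomorphism by Serre duality. So every endomorphism of $V$ preserves $F'\otimes E$. After subtracting a scalar, it maps $V$ into $F'\otimes E$. But $\Hom(V,F')=0$, since the extension is universal.
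\end{proof}

For irreducible curves the next lemma is contained in the calculations of \cite{FMIII}. The use of the universal cover of a cycle follows \cite{DG}.

\begin{lemma}\label{vanish}
If $D$ is smooth or a cycle of rational curves, then $H^0(D;\fu(\eta))=0$.
\end{lemma}
\begin{proof}
Write $|\cdot|^2$ for the negative of the intersection form. Consider the rational character $\mu=\frac1{6-d}\det V_1-\frac16\det V_2$ of $L$, written additively. It satisfies
$$|\mu|^2=\epsilon,\qquad\text{where }\epsilon=\frac d{6(6-d)}.$$
A root $\gamma$ of $\fg_j$ has the form $\gamma'+j\mu$, where $\gamma'$ lies in the span of the roots of $L$ and $|\gamma'|^2=2-j^2\epsilon$. If $D$ is smooth, the $V_i$ are stable. So $\fg_j(\eta)$ is semistable of slope $-j\epsilon$, and we are done.

Let $D$ be a cycle. Its universal cover $\widetilde D$ is an infinite chain of rational curves. On a finite chain $\Gamma\subset\widetilde D$, vector bundles are sums of line bundles \cite{DG,MT}. So $\eta|\Gamma$ reduces to $\tH$, and each root $\gamma$ gives a line bundle $F_\gamma$ on $\Gamma$. Let $\Gamma'$ be any subchain of $\Gamma$.

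We claim that $\deg_{\Gamma'}F_\beta\le1$ for every root $\beta$ of $L$. Otherwise $F_\beta|\Gamma'$ has a nonzero section which vanishes at the two points where $\Gamma'$ meets the rest of $\widetilde D$. This gives a compactly supported section on $\widetilde D$ of the bundle $\End_0V_i$ of traceless endomorphisms of some $V_i$. Sum its translates, giving the $n$-th translate the weight $z^n$. For general $z\in\CC^*$ we get a nonzero section on $D$ of $\End_0V_i$, twisted by the flat line bundle of holonomy $z$. By semicontinuity $H^0(D;\End_0V_i)\ne0$, contrary to Lemma~\ref{simple}.

Thus, on each factor $SL_n$ of $L$, the coweight $\deg_{\Gamma'}$ is zero or minuscule. The same holds for $\gamma'$, if $\gamma$ is a root of $\fg_j$ with $j>0$. The fundamental weights of $SL_n$ satisfy $\langle\varpi_a,\varpi_b\rangle=\min(a,b)-ab/n\le|\varpi_a|^2$. So $\gamma'$ contributes at most $|\gamma'|^2$ to the degree, and
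\begin{equation}\label{bound}
\deg_{\Gamma'}F_\gamma\le2-j\epsilon(j-\delta),\qquad\text{where }\delta=\deg_{\Gamma'}Z-\tfrac6d\deg_{\Gamma'}N.
\end{equation}
The contributions of $p_1,\dots,p_d$ to $\delta$, for $d=1,\dots,5$, are
$$(-1),\quad(-1,0),\quad(0,-1,0),\quad\tfrac12(1,-1,-1,-1),\quad\tfrac15(4,-1,-1,-1,-6).$$
So a full period contributes $-1$, and $\delta<1$ for every $\Gamma'$. By \eqref{bound}, $\deg_{\Gamma'}F_\gamma\le1$ for every $\Gamma'$, and this degree is negative once $\Gamma'$ is long enough.

Now pull back a section of $\fu(\eta)$ to a chain $\Gamma$ consisting of one period with a long chain on either side. Its component $s$ in $F_\gamma$ vanishes on some rational curve in each of the two long chains. Suppose that $s$ is nonzero on the middle period. Take a maximal subchain $\Gamma'$, meeting that period in a curve, on no component of which $s$ vanishes identically. Then $s$ vanishes at both ends of $\Gamma'$, so $\deg_{\Gamma'}F_\gamma\ge2$. This is a contradiction.
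\end{proof}

A \textsl{lift} of $\eta$ is a $P$-bundle $\zeta$ with an isomorphism $\zeta/U\cong\eta$. Let $S^\circ\subseteq S$ be the open set over which $D$ is smooth or a cycle. By Lemma~\ref{vanish}, lifts over $S^\circ$ have no automorphisms. At each step of the central series of $U$, they form a torsor under the vector bundle with fibers $H^1(D;\fg_j(\eta))$. So, as in \cite[Appendix]{FMII}, they are represented by a smooth affine scheme $\Aff(\eta)\to S^\circ$. Scaling $V_1$ gives an action of $\CC^*$ which contracts $\Aff(\eta)$ to the split lift $0$. Each fiber $\Aff_D$ is a vector space with positive weights, one of which is $1$.

Call a lift $\zeta$ on any $D$ \textsl{free} if $H^0(D;\fp_0(\zeta))=0$. This is an open condition.

\begin{lemma}\label{free}
\begin{enumerate}
\item[\rm(i)] Let $\zeta$ be free and let $\xi=\zeta\times_P\tG$. Every deformation of $(D,p_i,\xi)$ with $\det\xi\cong N$ is induced, \'etale locally on the base, by a deformation of the lift $\zeta$.
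\item[\rm(ii)] If $D$ is smooth or a cycle, the free lifts are the nonzero points of $\Aff_D$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Fix an isomorphism $\det\xi\cong\det\eta$. The lifts inducing $\xi$ are the sections of a fiber bundle over $D$ with fiber $G/U$. The normal bundle of the section $\zeta$ is $(\fg/\fu)(\zeta)$, which is dual to $\fp_0(\zeta)$. Its $H^1$ vanishes by Serre duality.

(ii) The automorphism group of the $P$-bundle $\zeta$ is the stabilizer in $\Aut\eta$ of the corresponding point of $\Aff_D$. It has dimension one exactly when this point is nonzero.
\end{proof}

Suppose now that $D$ is irreducible, and choose a smooth point $p_0$ with $N\cong\cO(dp_0)$. Twisting by $\cO(-p_0)$ identifies isomorphism classes of $\tG$-bundles of determinant $N$ with those of $G$-bundles \cite[\S4]{FM}. It turns $\eta$ into a triple of simple bundles of degree $-1$. For $D$ smooth, this is the minimally unstable bundle of \cite{FMII}. We call a $G$-bundle $\xi$, or the corresponding $\tG$-bundle, \textsl{regular} if $h^0(D;\fg(\xi))=r$.

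\begin{proposition}\label{regular}
Let $D$ be smooth or irreducible and nodal. Then $\zeta\mapsto\zeta\times_P\tG$ is a bijection from $\WP=(\Aff_D-\{0\})/\CC^*$ to the set of isomorphism classes of regular bundles.
\end{proposition}
\begin{proof}
For $D$ smooth this is known. By \cite{FMII}, $\dim\Aff_D=r+1$, the nonzero points give regular semistable bundles, and $\WP$ maps isomorphically to the moduli space of semistable bundles. Each S-equivalence class contains just one regular bundle \cite{FMI}, and an unstable bundle is not regular \cite{HS,FMII}.

Let $D$ be nodal. Again $\dim\Aff_D=r+1$. By Lemma~\ref{free}, the map from $\Aff_D-\{0\}$ to the stack of $G$-bundles is smooth. It contracts the $\CC^*$-orbits, so the bundles in its image satisfy $h^0(\fg(\xi))=h^1(\fg(\xi))\le r$. Suppose that two points of $\WP$ give the same bundle $\xi$. Deform $(D,\xi)$ so that $D$ becomes smooth. Both points deform, by Lemma~\ref{free}. They agree on the generic fiber, and hence also on the special fiber. So the map is injective.

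To finish, we list the $G$-bundles with $h^0(\fg(\xi))\le r$ and count them. The list is a Steinberg cross-section for the affine Weyl group; compare \cite{MW} for smooth curves.

The pullback of a $G$-bundle to the normalization is $\cO(1)^\lambda$ for a dominant coweight $\lambda$. Let $K$ be the set of simple roots orthogonal to $\lambda$, and let $P_K$ be the corresponding standard parabolic subgroup of $G$. The group $\Aut\cO(1)^\lambda$ has dimension $\dim P_K+\langle2\rho,\lambda\rangle$. It acts on the gluing datum $g\in G$ by $g\mapsto pgq^{-1}$, where $(p,q)$ runs over the pairs in $P_K\times P_K$ with equal Levi components.

The orbits of this action are described by Lusztig's theory of stable pieces \cite{Lusztig}, in the form given in \cite[Theorem 1.3 and \S5]{PWZ}. The group $G$ is the disjoint union of invariant subvarieties $G^w$ of dimension $\dim P_K+\ell(w)$, where $w$ runs over the minimal representatives of $W_K\backslash W$. Let $K'$ be the largest subset of $K$ with $w(K')=K'$, and let $L_{K'}$ be its standard Levi subgroup. Then the orbits in $G^w$ correspond bijectively, preserving codimension, to the $L_{K'}$-conjugacy classes in the coset $\dot wL_{K'}$.

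The elements $\hat w=t_\lambda w$ are exactly the minimal representatives of $W\backslash W_{\rm aff}$, and $\ell(\hat w)=\langle2\rho,\lambda\rangle-\ell(w)$. So a conjugacy class of codimension $c$ gives a bundle with
$$h^0(\fg(\xi))=\ell(\hat w)+c.$$
Every class meets $\dot wB'$, where $B'$ is the standard Borel subgroup of $L_{K'}$ \cite[Lemma 7.3]{St2}. Conjugation by $B'$ preserves the fibers of $\dot wB'\to H/(1-w)H$, so $c\ge\dim H^w$. Also $w$ is a product of $\ell(\hat w)$ reflections. Hence $\dim H^w\ge r-\ell(\hat w)$, with equality exactly when their roots are linearly independent.

Thus $h^0(\fg(\xi))\ge r$ always. Equality means that $c=\dim H^w$ and that $\hat w$ is a Coxeter element of a proper subset $I$ of the extended Dynkin diagram. Minimality of $\hat w$ says that every reduced word for it begins with the affine reflection. So $I$ is empty, or is connected and contains the affine node, and $I$ determines $\hat w$.

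The set $K'$ is the largest set of finite simple roots permuted by $\hat w$. It consists of the finite nodes which are neither in $I$ nor adjacent to $I$. Indeed, the $\hat w$-orbit of a root in $I$ has sum zero, and a simple root adjacent to $I$ is sent to a root which is not simple. So $\dot w$ may be chosen to centralize the derived group of $L_{K'}$. The classes in $\dot wL_{K'}$ are then the conjugacy classes of $L_{K'}/H_I$, where $H_I$ is the torus generated by the coroots in $I$. The condition $c=\dim H^w$ selects the regular classes. By \cite{St1} they are parametrized by the variety $Y_I=(H/H_I)/W_{K'}$.

We now have an injective constructible map $\WP\to\coprod_IY_I$. The Hodge--Deligne polynomial of $Y_I$ is
$$q^{|K'|}(q-1)^{r-|I|-|K'|}.$$
Index the coordinates of $\PP^r$ by the nodes of the extended diagram. The same polynomial counts the points of $\PP^r(\mathbb F_q)$ for which $I$ is the connected component of the affine node in the set of vanishing coordinates. (Here $I$ is empty if the affine coordinate is nonzero.) So the sum over $I$ is $1+q+\dots+q^r$, which is the Hodge--Deligne polynomial of $\WP$. The complement of the image of $\WP$ has polynomial zero, and so it is empty.
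\end{proof}

For $E_8$ and a cuspidal curve, the conclusion of Lemma~\ref{vanish} fails \cite{FMIII}. The following weaker statement will be enough.

\begin{lemma}\label{cusp}
If $D$ is irreducible and cuspidal and $(X,D)$ is general, then $\Xs|D$ is induced by a free lift of $\eta$.
\end{lemma}
\begin{proof}
We work with $G$-bundles. Put $P_0=P\cap G$, choose a Borel subgroup in $P_0$, and let $\alpha$ be the simple root which is not a root of $L$. Let $s$ be a coordinate on the normalization, with the cusp at $s=0$. The $G$-bundles $\xi_a$ with trivial pullback are given by elements $a\in\fg$ up to conjugacy. Our bundle is $\xi_a$ for a generic $a$ in the Cartan subalgebra. A reduction of $\xi_a$ to $P_0$ is a map $\sigma\colon\PP^1\to G/P_0$ with $\sigma'(0)=a\cdot\sigma(0)$. By Kostant's theorem \cite{Kostant}, a regular element $a$ is conjugate into $e_{-\alpha}+\fp_0$. Then the line $\sigma(s)=\exp(se_{-\alpha})P_0$ is a reduction, and it has the same degree as $\eta$.

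So the stack of $P_0$-bundles of this degree, which is irreducible, dominates the stack of $G$-bundles. The translations of $D$ act transitively on $\Pic^{-1}D$, and a simple vector bundle is rigid once its determinant is fixed. Hence the $P_0$-bundles whose Levi bundle is a translate of $\eta$ form a dense open substack. Translations act trivially on $\CC[s]/(s^2)$, so they fix each $\xi_a$. It follows that the stack of lifts of $\eta$ itself dominates the stack of $G$-bundles. By generic smoothness, the generic bundle is induced by a lift $\zeta$ for which $H^1(\fu(\zeta))\to H^1(\fg(\zeta))$ is onto. Then $H^1((\fg/\fu)(\zeta))=0$, so $\zeta$ is free.
\end{proof}

\section{Extension over the singular surfaces}

We can now state the main result.

\begin{theorem}\label{main}
Let $X$ be a del Pezzo surface of degree $9-r$, $4\le r\le8$, with arbitrary singularities and possibly reducible. Then $X$ carries a tautological $\widetilde{\mathbf E}_r$-bundle. Every such bundle $\Xi$ has the following properties.
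\begin{enumerate}
\item[\rm(i)] If $X$ has at worst rational double points, then $\Xi\cong\XFM$.
\item[\rm(ii)] $\Xi$ extends, \'etale locally on the base, to a family of tautological bundles over any deformation of $X$.
\item[\rm(iii)] $H^2(X;\ad\Xi)=0$, and $H^1(X;\ad\Xi)=0$ if and only if $X$ is not a cone. If $X$ is not a cone, then $h^0(D;\ad\Xi|D)=r+1$ for every anticanonical divisor $D$.
\item[\rm(iv)] If $X$ is irreducible and not a cone, then $\Xi$ is unique up to isomorphism.
\end{enumerate}
\end{theorem}

Parts (ii) and (iii) are Lemma~\ref{formal}. We prove existence by constructing a single bundle on all of $\cX$, and then prove (i) and (iv). We use repeatedly that, for an affine group and a normal scheme, an isomorphism of bundles extends across any subset of codimension two.

For a point $s$ of the scheme $S$, let $S_s$ be the strict henselization of $S$ at $s$. A \textsl{good lift} at $s$ is a lift of $\eta$ over $\cY\times_SS_s$ which is free on the closed fiber and induces $\Xs|D$ on the generic fiber.

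Good lifts exist at all points of codimension one. Indeed, the surface there has at most one node, so $\XFM$ is tautological and extends over $S_s$. The curve $D$ is smooth or irreducible and nodal, and $\XFM|D$ is regular. By Proposition~\ref{regular} and Lemma~\ref{free}, the restriction of the extended bundle to $\cY\times_SS_s$ is induced by a good lift. In the same way, Lemmas~\ref{codim}(iii) and~\ref{cusp} give good lifts at the generic points of the cuspidal locus.

\begin{lemma}\label{Pbundle}
There is a $P$-bundle $\zeta$ on $\cY$, whose Levi bundle is isomorphic to $\eta$ locally on $S$, such that every good lift at any point $s$ is isomorphic to $\zeta$ over $S_s$ as a $P$-bundle.
\end{lemma}
\begin{proof}
On the generic fiber, the lifts which induce $\Xs|D$ form a single $\CC^*$-orbit by Proposition~\ref{regular}. The orbit has trivial stabilizer, because $(X,D)$ is general and one of the weights is $1$. It is Galois invariant, so by Hilbert's Theorem 90 it contains a rational section $x$ of $\Aff(\eta)\to S^\circ$.

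A good lift at $s$ defines a nowhere zero section $x'$ of $\Aff(\eta)$ over $S_s\times_SS^\circ$. We have $x'=f\cdot x$ for a rational function $f$ on $S_s$. Suppose that $s$ has codimension one, with uniformizer $t$. It follows that there is an integer $n_s$ such that $t^{n_s}\cdot x$ is regular and nonzero at $s$. It is unique since the weights are positive, and almost all $n_s$ are zero. The $n_s$ define a line bundle on $S$. After twisting $V_1$ by it, we may assume that $x$ is regular and nonzero in codimension one. Since $\Aff(\eta)\to S^\circ$ is affine, $x$ is then regular on $S^\circ$ and defines a lift $\zeta$ there. For a good lift at any point $s$, the function $f$ is now a unit in codimension one, hence a unit. So the good lift is isomorphic to $\zeta$ over $S_s\times_SS^\circ$.

The complement of $S^\circ$ has codimension two. So extensions of $\zeta$ are unique up to unique isomorphism, and they may be constructed \'etale locally. The good lifts at the generic points of the cuspidal locus therefore extend $\zeta$ over these points. By Lemma~\ref{codim}(ii), $\zeta$ is now defined outside a closed subset $T\subset\cY$ of codimension at least $3$.

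The Levi bundle $\eta$ is defined on all of $\cY$, and $\zeta$ is a torsor under the group scheme $U(\eta)$, which is an iterated extension of vector bundles. Let $\cY'\subseteq\cY$ be an affine open set. Since $\cY$ is Cohen--Macaulay, $H^1(\cY'-T;V)=H^2_T(\cY';V)=0$ for every vector bundle $V$ on $\cY'$. So the torsor is trivial on $\cY'-T$ and extends over $\cY'$. By uniqueness these extensions glue. The isomorphisms with the good lifts extend as well.
\end{proof}

Let $\xi=\zeta\times_P\tG$.

\begin{lemma}\label{descend}
After a central twist by some $\cO_{\PP^1}(n)$, the bundle $\xi$ is the pullback of a bundle $\Xi$ on $\cX$. This bundle restricts to $\XFM$ on the fibers over all points of $M$ of codimension at most one.
\end{lemma}
\begin{proof}
Let $X$ be the generic fiber of $\cX\to M$ and let $Y\to\PP^1$ be its blowup. By Lemma~\ref{Pbundle}, $\xi|Y$ is isomorphic to the pullback of $\Xs$ \'etale locally on $\PP^1$. Since the generic pair $(X,D)$ is general, the \'etale sheaf on $\PP^1$ of automorphisms of this pullback is $\tH$. So $\xi|Y$ is its twist by an $\tH$-torsor on $\PP^1$. The class of this torsor is an element of $\tL$ which is invariant under monodromy. By Lemma~\ref{codim}(iv) it is a multiple of $\kappa$, and a central twist removes it.

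Next let $R$ be the strict henselization of $M$ at a point $m$ of codimension one, with fraction field $k$. Let $\Xi_R$ be the extension of $\XFM$ over $R$, with its action of the group $J$ of Lemma~\ref{node}. If the closed fiber is smooth, we take $J=\tH$. The isomorphisms over $k$ from the pullback of $\Xi_R$ to $\xi$ form a torsor under $J_k$. By Hilbert's Theorem 90 there is such an isomorphism $\phi$.

Let $R_1\supset R$ be the strict henselization of $S$ at the generic point of the fiber over $m$, with fraction field $k_1$. Lemma~\ref{Pbundle} gives an isomorphism $\psi$ of the same two bundles over $R_1$, and $\psi^{-1}\phi\in J(k_1)$. The rings $R$ and $R_1$ have a common uniformizer, so the form of $J$ shows that $J(k_1)=J(R_1)J(k)$. After changing $\phi$ by an element of $J(k)$, we may therefore assume that it is an isomorphism at the generic point of the closed fiber of $\cY_R$. It is then an isomorphism on all of $\cY_R$.

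Now consider one of the exceptional divisors $M\times\PP^1\subset\cY$. On a fiber $\PP^1$, the bundle $\xi$ is nontrivial exactly when $H^0(\ad\xi\otimes\cO(-1))\ne0$. As the Euler characteristic is zero, this is locally the vanishing of one determinant. We have just seen that it does not happen in codimension at most one, so it never happens. Thus $\xi$ is trivial on every exceptional curve. The center of the blowup is smooth and lies in the smooth locus of $\cX$. So, by the theorem on formal functions, $\xi$ descends to $\cX$.
\end{proof}

To prove existence, it remains to check the second hypothesis of Proposition~\ref{criterion}. Let $X$ be a fiber with at worst rational double points. The general member $D$ of its pencil is smooth. On it, $\ad\Xi$ is filtered by semistable bundles of slopes $-j\epsilon$. Since $j^2\epsilon\le2$, these slopes are at most $\sqrt{2\epsilon}$, which is less than $d$. So $H^0(X;\ad\Xi\otimes K_X)=0$, and by duality $H^2(X;\ad\Xi)=0$. Hence $\Xi$ is tautological on every fiber of $\cX\to M$.

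We turn to uniqueness. Let $X$ be irreducible and not a cone. Choose a point $m\in M$ with fiber $X$ whose pencil has a member $D=D_t$ which is smooth or irreducible and nodal.

\begin{lemma}\label{unique}
Let $\Xi'$ be a $\tG$-bundle on $\cX\times_MM'$, where $M'$ is a connected \'etale neighborhood of $m$. Suppose that $\Xi'$ is $\Xs$ on the generic fiber and that $H^1(X;\ad\Xi')=H^2(X;\ad\Xi')=0$. Then $\Xi'|X\cong\Xi|X$.
\end{lemma}
\begin{proof}
After shrinking $M'$, we may assume that $\ad\Xi$ and $\ad\Xi'$ have no higher cohomology on any fiber. As in Proposition~\ref{criterion} and Lemma~\ref{formal}(ii), $\Xi'$ has determinant $K^{-1}$ on the fibers, and both bundles are regular on every irreducible anticanonical curve. By Proposition~\ref{regular} and Lemma~\ref{free}, the pullback of $\Xi'$ is induced by a good lift at $(m,t)$. So, after shrinking $M'$ again, Lemma~\ref{Pbundle} gives an isomorphism $\phi_0$ from $\Xi'$ to $\Xi$ over the family of curves $D_t$.

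On the generic fiber, both bundles are $\Xs$, and restriction to $D_t$ is an isomorphism on automorphism groups by Lemma~\ref{codim}(iii). So $\phi_0$ extends uniquely to an isomorphism $\phi$ over the generic point of $M'$.

Let $X_1$ be the fiber over a point of codimension one, and let $V$ be an irreducible representation of $\tG$. Suppose that $\phi\colon V(\Xi')\to V(\Xi)$ has a pole along $X_1$. Since $\phi_0$ has no pole, the leading term vanishes on $D_t$. It therefore gives a nonzero map $V(\Xi')\to V(\Xi)\otimes K_{X_1}$ on $X_1$. This is impossible, because $V(\Xi')$ and $V(\Xi)$ restrict to semistable bundles of the same slope on each smooth anticanonical curve. So $\phi$ has no pole in any representation. It is thus an isomorphism in codimension one, and hence everywhere.
\end{proof}

By Lemmas~\ref{formal} and~\ref{smooth}, every tautological bundle on $X$ extends to a bundle $\Xi'$ as in Lemma~\ref{unique}. This proves (iv).

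For (i), it is enough to see that $\XFM$ also extends to such a $\Xi'$ (compare \cite{DH}). It is rigid and unobstructed, so it extends over some $M'$. Choose a deformation of the minimal resolution $\widetilde X$ over $\CC[[t]]$ whose generic fiber has no $-2$-curves. The Borel reduction of \cite[Theorem 3.1]{FM} extends over it, because $H^2(\widetilde X;\cO)$ and all the $H^2(\widetilde X;L_\alpha)$ vanish. It splits on the generic fiber, where all the $H^1(L_\alpha)$ vanish. By rigidity, the induced $\tG$-bundle is the pullback of $\Xi'$ from the anticanonical model. Thus $\Xi'$ is $\Xs$ on one smooth fiber, and hence on the generic fiber by Lemmas~\ref{formal} and~\ref{smooth}. This completes the proof of Theorem~\ref{main}. \qed

\begin{remark}
Suppose that $X$ is not a cone, and let $D$ be an irreducible nodal anticanonical curve, possibly passing through a singular point of $X$. By Theorem~\ref{main}(iii) and Proposition~\ref{regular}, $\Xi|D$ is, up to a twist, one of the bundles given by the parabolic construction of \cite{FMIII}. This answers the second question in the introduction of \cite{FM} for nodal curves.
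\end{remark}

\section{Reducible surfaces and cones}

We show first that irreducibility is needed in Theorem~\ref{main}(iv). The bundles below are direct images along the scheme of lines, in the spirit of \cite{DW}.

\begin{proposition}
Let $X\subset\PP^3$ be the union of a plane $\Pi$ and a smooth quadric $Q$ which meet in a smooth conic $\Gamma$. Then $X$ carries two nonisomorphic rigid tautological bundles.
\end{proposition}
\begin{proof}
One ruling of $Q$ is a connected component of the scheme of lines on $X$, and it is a reduced $\PP^1$. Over an \'etale neighborhood $M'$ of $X$, it is the special fiber of an open and closed subscheme $\Phi$ of the relative scheme of lines. This $\Phi$ is smooth, of the same dimension as $M'$. After shrinking $M'$, an extension of $\cO_{\PP^1}(1)$ embeds it as a divisor in $\PP^1\times M'$. The divisor has degree $6$ over $M'$: in a general pencil $lq+tc$, the lines of the ruling which deform are those through the six zeros of $c$ on $\Gamma$. The universal line $\cL\to\Phi$ has special fiber $Q$, so we may assume that it embeds as a divisor in the smooth variety $\cX'=\cX\times_MM'$.

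For $k=0,1$, the direct image $F_k$ of $\cO_\Phi(k)$ on $M'$ is locally free of rank $6$, and it generates $\cO_\Phi(k)$. Hence
$$W_k=\ker\bigl(F_k\otimes\cO_{\cX'}\to\cO_{\cL}(k)\bigr)$$
is a vector bundle. On a fiber with finitely many lines, it is an iterated extension of ideal sheaves of lines. On a smooth fiber, it is $\bigoplus L_{-e_i}$ for six disjoint lines $e_i$. The class $h$ is invariant under monodromy and so extends to a line bundle on $\cX'$. Together with $W_k^*$, it defines a bundle under the Levi subgroup $GL_6\times\CC^*$, and thus a $\tG$-bundle $\Xi_k$.

At a generic nodal fiber, the local monodromy is a reflection which permutes the $e_i$, say the reflection in $e_1-e_2$. There $W_k$ is the sum of four line bundles and a rank two bundle. The pullback of the last summand to the resolution is an extension of $L_{-e_1}$ by $L_{-e_2}$. It is nonsplit, since it is trivial on the $-2$-curve. So $\Xi_k$ is $\XFM$ on this fiber. On any fiber with at worst rational double points, $W_k$ restricts on a general hyperplane section to an iterated extension of line bundles of degree $-1$. So $\ad\Xi_k$ is semistable on that curve, and $H^2(\ad\Xi_k)=0$ on the fiber. By Proposition~\ref{criterion}, $\Xi_k|X$ is tautological. It is rigid since $X$ is not a cone.

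The divisor $\cL$ meets $\Pi$ in $\Gamma$. Hence $L_h|\Pi=\cO(1)$ and
$$W_0|\Pi=\cO^5\oplus\cO(-2),\qquad W_1|\Pi=\cO^4\oplus\cO(-1)^2.$$
The rank $27$ bundle of $\Xi_k$ restricts on $\Pi$ to $W_k^*\oplus W_k^*\oplus(\bigwedge^2W_k)(1)$. This has a summand $\cO(2)$ for $k=0$ but not for $k=1$.
\end{proof}

The last result shows that the exceptions for cones and for $r=3$ do not depend on our definition of a tautological bundle.

\begin{proposition}
Let $X$ be the cone of degree $d\le6$ over a smooth elliptic curve $E$. Let $\Xi$ be a $\widetilde{\mathbf E}_{9-d}$-bundle on $X$ which extends over every deformation of $X$, \'etale locally on the base, to a bundle equal to $\XFM$ on the fibers with at worst rational double points. Then $\Xi|E$ is unstable, $H^1(X;\ad\Xi)$ and $H^2(X;\ad\Xi)$ are not both zero, and $d\ne6$.
\end{proposition}
\begin{proof}
Every smooth del Pezzo surface $X_1$ which contains $E$ as an anticanonical curve, with the same normal bundle, degenerates isotrivially to $X$ with $E$ fixed. If $\Xi|E$ were semistable, its S-equivalence class would be the period point of every such pair $(X_1,E)$, which is absurd. So $\Xi|E$ is unstable, and hence not regular. The argument of Lemma~\ref{formal}(ii) gives the second statement.

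Suppose that $d=6$, and let $V$ be the rank two bundle attached to the factor $A_1$ of $E_3$. By the same argument $V|E$ is unstable. In the Hilbert scheme of $\PP^6$, let $T$ be a component of the closure of the set of smooth sextic del Pezzo surfaces with hyperplane section $E$. It has dimension $10$, since there are $3$ periods and the group fixing the hyperplane pointwise has dimension $7$. It contains the $6$-dimensional family of cones over $E$. All its other members near $X$ are normal, and so have at worst rational double points.

Extend $\Xi$ over an \'etale neighborhood of $X$ in $T$, and twist $V|E$ so that its determinant is trivial. Fix $F_1,F_2\in\Pic^0E$ with $F_1\not\cong F_2^{\pm1}$. Then $V|E$ is unstable exactly when both $V|E\otimes F_1$ and $V|E\otimes F_2$ have sections. This locus is cut out by two determinants and contains $X$, so it has dimension at least $8$ at $X$. It therefore contains surfaces with at worst rational double points. But on these $\XFM|E$ is semistable, a contradiction.
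\end{proof}

\end{document}
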